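\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lm}{\mathbin{\genfrac{}{}{0pt}{}{}{-}}}
\newcommand{\ld}{\genfrac{}{}{0pt}{}{}{\cdots}}
\allowdisplaybreaks

\begin{document}

\title[The Cauchy law for continued fractions]
{The Cauchy Law for the Approximants of Divergent Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{continued fractions, $J$-fractions, Cauchy distribution, sequential closures,
Pad\'e approximants, orthogonal polynomials, absolutely continuous spectrum}
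\subjclass[2020]{Primary: 40A15, 30B70. Secondary: 42C05, 47B36, 41A21.}

\begin{abstract}
Bowman and Mc\,Laughlin found a Cauchy distribution for the approximants of real
continued fractions that are $l_1$ perturbations of constant elliptic ones, and asked
when else such a density can be computed. We show that no perturbation hypothesis is
needed. For every real $J$-fraction with bounded coefficients, at almost every point
where its measure has positive density, the approximants have a Cauchy distribution.
The center and scale are the real and imaginary parts of the boundary value of the
limit function. With explicit weights, the same holds for every determinate moment
problem and for any fixed sequence of real modifications. In the bounded case we
deduce that the geometric means of the approximants recover the complex boundary
value, and that the position of a typical point between zeros of the orthogonal
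polynomials is uniformly distributed. At almost every remaining real point the
approximants converge in logarithmic density.
\end{abstract}

\maketitle

\section{Introduction}

Let $x=2\cos\theta$ with $0<\theta<\pi$. The $n$th approximant of
\[
\frac1{-x}\lm\frac1{-x}\lm\frac1{-x}\lm\ld
\]
is $-\cos\theta+\sin\theta\cot(n+1)\theta$. If $\theta/\pi$ is irrational, Weyl's
equidistribution theorem shows that these numbers have a Cauchy distribution with
center $-\cos\theta$ and scale $\sin\theta$. In the upper half plane the same fraction
converges, and its limit has the boundary value $-\cos\theta+i\sin\theta$ at $x$. The
real approximants cannot tend to this complex number, but their statistics determine it.

Bowman and Mc\,Laughlin \cite{BM} showed that the Cauchy law survives $l_1$
perturbations of the elements. Their proof rests on an asymptotic formula that reduces
the approximants to a rotation of the circle. They ended by asking for which other
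divergent sequences a density can be computed, and what can be said when there are no
good asymptotics. Such asymptotics do fail in general. For example, the solutions of a
three-term recurrence with bounded coefficients can be unbounded on a part of the
absolutely continuous spectrum of positive measure \cite{Av}. Our purpose is to show
that the Cauchy law holds regardless.

Let $a_n>0$ and $b_n\in\R$ for $n\ge1$, put $a_0=1$, and form the $J$-fraction
\begin{equation}\label{J}
\frac1{b_1-z}\lm\frac{a_1^2}{b_2-z}\lm\frac{a_2^2}{b_3-z}\lm\ld .
\end{equation}
Write $s_n(z;w)=a_{n-1}^2/(b_n-z-w)$, and let $S_n=s_1\circ\cdots\circ s_n$, the
composition being in $w$. Then $S_n(z;\omega)$ is the $n$th approximant modified by
$\omega$, and $f_n(z)=S_n(z;0)$ is the classical one. We have $f_n=-q_n/p_n$, where
$p_n$ and $q_n$ solve
\[
a_ny_n=(z-b_n)y_{n-1}-a_{n-1}y_{n-2}
\]
with $p_{-1}=0$, $p_0=1$, $q_{-1}=-1$, $q_0=0$. Put
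\[
K_N(z)=\sum_{j=0}^{N-1}|p_j(z)|^2 .
\]
The fraction is {\it determinate} if $K_N(i)\to\infty$, and we always assume this.
There is then a unique probability measure $\mu$ for which the $p_n$ are orthonormal,
and in the upper half plane $\C_+$ the fraction converges to
\[
m(z)=\int\frac{d\mu(t)}{t-z}.
\]
Every probability measure with infinite support and a determinate moment problem
arises in this way \cite{Ak}. Let $\A$ be the set of real $x$ at which $m$ has a
nontangential limit $m(x)\in\C_+$. Up to a null set, $\A$ is the set where the density
$\mu'(x)=\pi^{-1}\im m(x)$ is positive.

{\bf Definition.} The {\it weights} of \eqref{J} are
\[
\gamma_n=\frac{|p_{n-1}(i)|^2}{K_n(i)}\in(0,1],\qquad
\Gamma_N=\gamma_1+\dots+\gamma_N .
\]
Since $\prod_{n=2}^N(1-\gamma_n)=1/K_N(i)$, determinacy says that $\Gamma_N\to\infty$.
For $\zeta\in\C_+$, let $\Ca_\zeta$ be the Cauchy distribution on
$\widehat\R=\R\cup\{\infty\}$ with center $\re\zeta$ and scale $\im\zeta$.

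\begin{theorem}\label{main}
Let \eqref{J} be determinate. Let $\omega_n\in\widehat\R$ and $c_n\in\C$ be any
sequences with $|c_n|\le\gamma_n$. Then for almost every $x\in\A$, and every
continuous function $g$ on $\widehat\R$,
\begin{equation}\label{law}
\lim_{N\to\infty}\frac1{\Gamma_N}\sum_{n=1}^Nc_n
\left(g\bigl(S_n(x;\omega_n)\bigr)-\int g\,d\Ca_{m(x)}\right)=0 .
\end{equation}
If $\{a_n\}$ is bounded, then $\inf\gamma_n>0$. In that case, for almost every
$x\in\A$ and every interval $I$,
\begin{equation}\label{natural}
\lim_{N\to\infty}\frac{\#\{n\le N:f_n(x)\in I\}}N
=\frac1\pi\int_I\frac{\im m(x)}{|t-m(x)|^2}\,dt .
\end{equation}
\end{theorem}

Thus \eqref{natural} holds for every compactly supported measure. For instance, let
$\mu$ be normalized Lebesgue measure on any Cantor set $E$ of positive length. Without
knowing anything about $a_n$ and $b_n$, we can say that at almost every point of $E$
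the approximants have a Cauchy distribution of scale $\pi/|E|$. Stieltjes fractions
are included as well. When $b_n=0$, the numbers $-xf_n(x)$ are the approximants of
$1/(1+\mathbf K(a_n^2\zeta/1))$ at $\zeta=-x^{-2}$.

An exceptional set is necessary, as rational $\theta/\pi$ in the first example shows.
Weights are necessary for unbounded coefficients. When $a_n=n$ and $b_n=0$, the
classical asymptotics of the Meixner--Pollaczek polynomials show that $f_n(x)$ is
asymptotic to a M\"obius image of $(-1)^nn^{ix}$, which has no limiting distribution
for $x\ne0$. Here $\gamma_n$ has order $1/n$.

The proof has two parts. Section 2 shows that the tails of \eqref{J} approach their
boundary values at a rate which, for most $n$, does not depend on $n$. The true tail at
$x$ can therefore be replaced by one of countably many fixed sequences. Section 3
proves a law of large numbers which compares two fixed sequences of modifications.
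Section 4 combines these results, gives consequences, and discusses related work.
Section 5 treats complex perturbations, and section 6 treats the points outside $\A$.

{\bf Remarks and notation:}

(i) The hyperbolic distance in $\C_+$ is $d$, and
\begin{align*}
\rho(w,w')&=\tanh\frac{d(w,w')}2=\left|\frac{w-w'}{w-\overline{w'}}\right|,\\
H(w,w')&=\cosh d(w,w')=1+\frac{|w-w'|^2}{2\im w\im w'} .
\end{align*}
We use that $\rho$ is a metric, that $H(w,w'')\le2H(w,w')H(w',w'')$, and that
$|\log(\im w/\im w')|\le d(w,w')$. Holomorphic maps $h:\C_+\to\C_+$ do not increase
$d$. In particular, $\im h(z)/\im h(i)$ and its reciprocal are at most
$(1+|z|^2)/\im z$; this is Harnack's inequality. We put $\varphi(w)=(w-i)/(w+i)$.

(ii) Lebesgue measure is written $|F|$, and ``almost every'' refers to it. In sections
2 to 5 we assume that $|\A|>0$, since otherwise Theorem \ref{main} has no content. A
compact set $F\subset\A$ is {\it admissible} if $m(F)$ is relatively compact in
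$\C_+$. Countably many admissible sets cover almost all of $\A$.

(iii) The letters $c$ and $C$ denote positive constants that do not depend on $n$ or
$N$. When $x$ is fixed they may depend on $x$.

\section{Boundary behavior of the tails}

The {\it tails} of \eqref{J} are defined by $S_n(z;w_n(z))=m(z)$, with $w_0=m$. They
are holomorphic maps of $\C_+$ into itself, and $w_{n-1}(z)=s_n(z;w_n(z))$. For real
$x$ the map $S_n(x;\cdot)$ is an isometry of $\C_+$. So for $x\in\A$ the same equation
defines the boundary value $w_n(x)\in\C_+$.

\begin{theorem}\label{tails}
For almost every $x\in\A$,
\begin{equation}\label{tight}
\sum_{n=1}^N\gamma_nH\bigl(w_n(x),w_n(i)\bigr)=O(\Gamma_N),
\end{equation}
and
\begin{equation}\label{equi}
\lim_{y\downarrow0}\;\limsup_{N\to\infty}\frac1{\Gamma_N}
\sum_{n=1}^N\gamma_n\,\rho\bigl(w_n(x),w_n(x+iy)\bigr)=0 .
\end{equation}
\end{theorem}

We begin with some identities. By induction,
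\begin{equation}\label{Sn}
S_n(z;w)=-\frac{a_nq_n+q_{n-1}w}{a_np_n+p_{n-1}w},\qquad
a_n(q_np_{n-1}-q_{n-1}p_n)=1 .
\end{equation}
Let $z=x+iy\in\C_+$. The pole of $S_n(z;\cdot)$ is $r_n=-a_np_n/p_{n-1}$, and the
derivative in $w$ is $S_n'=p_{n-1}^{-2}(w-r_n)^{-2}$. The Christoffel--Darboux formula
reads
\begin{equation}\label{CD}
yK_n(z)=-|p_{n-1}(z)|^2\im r_n(z).
\end{equation}
In particular $-\im r_n(i)=1/\gamma_n$. Since $r_1=b_1-z$ and
$r_n=b_n-z-a_{n-1}^2/r_{n-1}$, it follows that
\begin{equation}\label{gammalow}
\gamma_n\ge\frac1{1+a_{n-1}^2}.
\end{equation}

Define
\[
\Lambda_N(z)=\sum_{n=1}^N\log\left(1+\frac y{\im w_n(z)}\right).
\]
Because $s_n(z;w)=s_n(x;w+iy)$ and $s_n(x;\cdot)$ is an isometry, the chain rule gives
\begin{equation}\label{contr}
\bigl|S_N'(z;w_N(z))\bigr|\,\frac{\im w_N(z)}{\im m(z)}=e^{-\Lambda_N(z)} .
\end{equation}
Combining this with \eqref{CD} and $|w_N-r_N|^2\ge4\im w_N\,|\im r_N|$, we get
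\begin{equation}\label{KLambda}
4yK_N(z)\im m(z)\le e^{\Lambda_N(z)} .
\end{equation}
The zeros of each $p_j$ are real. Hence $K_N(x+iy)$ is a polynomial in $y^2$ with
nonnegative coefficients. Also $\log K_N$ is nonnegative and subharmonic in $\C$.

For $x\in\A$ put
\[
u_j=q_j(x)+m(x)p_j(x),\qquad
\tau_N=\sum_{n=1}^N\frac1{\im w_n(x)},\qquad
\sigma_N=2K_N(x)\im m(x).
\]
By \eqref{Sn}, $S_n'(x;w_n(x))=u_{n-1}^2$, so that
$\tau_N\im m(x)=\sum_{j<N}|u_j|^2$.

We need the following theorem of Eichinger, Luki\'c and Simanek. The three limits are
read off from their limit for the matrix Christoffel--Darboux kernel
\cite[Theorem 1.5 of the arXiv version]{ELS}. Part (c) is used only in Corollary
\ref{zeros}.

\begin{proposition}\label{els}
Let $x\in\A$. As $N\to\infty$ we have $\sigma_N\to\infty$, and

{\rm(a)} $\sum_{j<N}|u_j|^2\sim\sigma_N\im m(x)$, that is, $\tau_N\sim\sigma_N$;

{\rm(b)} $K_N(x+i\kappa/\sigma_N)/K_N(x)\to(\sinh\kappa)/\kappa$ for each $\kappa>0$;

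{\rm(c)} $(t/\sigma_N)\sum_{j<N}p_j(x+t/\sigma_N)u_j\to1-e^{-it/2}$, locally uniformly
in $t\in\R$.
\end{proposition}

The first lemma is a form of the $L^2$ bound of Last and Simon \cite{LS}.

\begin{lemma}\label{mean}
For every admissible set $F$,
\begin{equation}\label{meanH}
\sup_n\int_FH\bigl(w_n(x),w_n(i)\bigr)\,dx<\infty .
\end{equation}
Moreover, $c\le\gamma_n\im w_n(i)\le C$.
\end{lemma}

\begin{proof}
Define $\tilde r_n(z)$ by $S_n(z;\tilde r_n(z))=-i$. For $\im z\ge0$, each inverse map
$s_n(z;\cdot)^{-1}$ sends the lower half plane into itself. So $\tilde r_n(z)$ lies in
the lower half plane. For any M\"obius automorphism $M$ of $\C_+$, the function
\[
h(z)=\frac1{M(\tilde r_n(z))-M(w_n(z))}
\]
therefore maps $\C_+$ into itself.

For $x\in F$, the points $w=M(w_n(x))$ and $w'=\overline{M(\tilde r_n(x))}$ are at
distance $d(m(x),i)\le C$. Thus
\[
\im h(x)=\frac{\im w+\im w'}{4\im w\im w'\cosh^2(d(w,w')/2)}\ge\frac c{\im w}.
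\]
Let $\zeta$ be either $w_n(i)$ or $\overline{\tilde r_n(i)}$, and suppose that
$M(\zeta)=i$. Then $|h(i)|\le1$. Since $\int\im h\,d\Ca_i\le\im h(i)$, we obtain
\[
\int_F\frac{dx}{\im M(w_n(x))}\le C .
\]
The same holds with $-1/M$ in place of $M$. The sum of the two integrands is
$2H(w_n(x),\zeta)$. Taking $\zeta=w_n(i)$ proves \eqref{meanH}.

Now take $|F|>0$ and use both choices of $\zeta$. For each $n$, some point $w_n(x)$
lies within a bounded distance of both $w_n(i)$ and $\overline{\tilde r_n(i)}$. Hence
$\im w_n(i)$ is comparable to $|\im\tilde r_n(i)|$. Finally, $r_n(i)$ and
$\tilde r_n(i)$ are the images of $b_1-i$ and $b_1-2i$ under one holomorphic self-map
of the lower half plane. So $|\im\tilde r_n(i)|$ is comparable to
$|\im r_n(i)|=1/\gamma_n$.
\end{proof}

Harnack's inequality now gives, for $z=x+iy\in\C_+$,
\begin{equation}\label{harn}
\frac{cy^2}{1+|z|^2}\,\gamma_n\le\frac y{\im w_n(z)}\le C(1+|z|^2)\gamma_n .
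\end{equation}

We next use some potential theory, for which see \cite{Ra}. Let $R\ge1$, and let
$B\subset[-R,R]$ be compact with $|B|>0$. Let $\nu$ be its equilibrium measure, and let
\[
G_B(z)=\int\log|z-t|\,d\nu(t)-\log\operatorname{cap}B\ge0
\]
be its Green function. For $\lambda>0$, define the compact set
\[
B[\lambda]=\{x\in B:G_B(x+iy)\le\lambda y\text{ for all }y>0\}.
\]

\begin{lemma}\label{green}
There is an absolute constant $C_0$ such that $|B\setminus B[\lambda]|\le C_0/\lambda$.
There is a constant $C_R$, independent of $B$ and $N$, such that
\begin{equation}\label{BW}
\log K_N(z)\le\log\max_BK_N+C_R\Gamma_NG_B(z)\qquad(|z|\le2R).
\end{equation}
\end{lemma}

\begin{proof}
By Frostman's theorem, $G_B(x)=0$ for almost every $x\in B$. At such a point,
\[
G_B(x+iy)=\int_0^y\!\!\int\frac{\eta\,d\nu(t)}{(x-t)^2+\eta^2}\,d\eta
\le\pi y\,\nu^*(x),
\]
where $\nu^*$ is the Hardy--Littlewood maximal function of $\nu$. The first claim
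follows from the weak type $(1,1)$ inequality.

For $|z|\le2R$, \eqref{KLambda} and \eqref{harn} give
$K_N(z)\le K_N(\re z+2iR)\le e^{C_R\Gamma_N}$. On $|z|=2R$ we have
$G_B\ge G_{[-R,R]}\ge1$. Now apply the maximum principle to
$\log K_N-C_R\Gamma_NG_B$ in $\{|z|<2R\}\setminus B$.
\end{proof}

For bounded coefficients, the next estimate is known along a subsequence \cite{LS},
and for all $N$ under a Szeg\H o condition \cite{MNT}. We need it for all $N$ and
without that condition.

\begin{lemma}\label{linear}
For almost every $x\in\A$, $K_N(x)=O(\Gamma_N)$.
\end{lemma}

\begin{proof}
By Proposition \ref{els}(b), $K_N(x+3i/\sigma_N)\ge2K_N(x)$ for $N\ge N_0(x)$. The
quotient $(K_N(x+iy)-K_N(x))/y^2$ is nonnegative and nondecreasing in $y$. Therefore
$K_N(x+iy)\ge(y\sigma_N/3)^2K_N(x)$ for all $y>0$. It suffices to work on an
admissible set $F\subset[-R,R]$ of positive measure on which $N_0(x)\le N_0$. There
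\begin{equation}\label{cubic}
K_N(x+iy)\ge cy^2K_N(x)^3\qquad(y>0,\ N\ge N_0).
\end{equation}

Fix a positive integer $l$ with $C_02^{1-l}<|F|$. For $M>l$, define sets downwards by
\[
F_M^M=F,\qquad F_k^M=F_{k+1}^M[2^k]\quad(l\le k<M).
\]
By Lemma \ref{green}, $|F\setminus F_k^M|\le C_02^{1-l}$, so all these sets have
positive measure. Fix $N\ge N_0$, and let $L_k$ be the maximum of $K_N/\Gamma_N$ on
$F_k^M$. For $x\in F_k^M$ take $y=2^{-k}/\Gamma_N$. Then \eqref{cubic}, and \eqref{BW}
with $B=F_{k+1}^M$, give
\[
c\,4^{-k}\Gamma_N^{-2}K_N(x)^3\le K_N(x+iy)\le e^{C_R}\Gamma_NL_{k+1}.
\]
That is, $L_k^3\le C4^kL_{k+1}$, where we may take $C\ge1$. Iterating,
\[
L_l\le C_l\left(\max_F\frac{K_N}{\Gamma_N}\right)^{3^{l-M}},\qquad
C_l=\prod_{k\ge l}(C4^k)^{3^{l-k-1}}<\infty .
\]

Let $F^*$ be the set of points lying in $F_l^M$ for infinitely many $M$. It does not
depend on $N$, and $|F\setminus F^*|\le C_02^{1-l}$ by Fatou's lemma. Letting
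$M\to\infty$ shows that $K_N\le C_l\Gamma_N$ on $F^*$ for every $N\ge N_0$. Since $l$
can be taken arbitrarily large, the lemma follows.
\end{proof}

\begin{lemma}\label{slope}
For almost every $x\in\A$,
\[
\limsup_{y\downarrow0}\;\limsup_{N\to\infty}\frac1{\Gamma_N}
\left(\tau_N-\frac{\Lambda_N(x+iy)}y\right)\le0 .
\]
\end{lemma}

\begin{proof}
For integers $R,L\ge1$, consider the compact set
\[
E=\{t\in[-R,R]:K_N(t)\le L\Gamma_N\text{ for all }N\}.
\]
By Lemmas \ref{green} and \ref{linear}, almost every $x\in\A$ lies in $E[\lambda]$ for
some $R$, $L$ and $\lambda$ with $|E|>0$. Fix such a point. The positive harmonic
function $G_E$ dominates the Poisson integral of its boundary values. Letting
$y\downarrow0$ in $G_E(x+iy)\le\lambda y$, we see that
\[
\varepsilon(r):=\frac{C_R}\pi\int_{|t-x|<r,\ t\notin E}\frac{G_E(t)}{(t-x)^2}\,dt
\]
is finite. Hence $\varepsilon(r)\to0$ as $r\to0$. Put
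\[
U_N(t)=\log^+\frac{K_N(t)}{L\Gamma_N},\qquad
\Pi_N(\eta)=\frac1\pi\int_\R\frac{U_N(t)\,dt}{(t-x)^2+\eta^2}.
\]
Thus $\eta\Pi_N(\eta)$ is the Poisson integral of $U_N$ at $x+i\eta$. Fix $0<y<1/2$
and put $y_0=y-y^2$. We make three estimates.

First, $U_N$ vanishes on $E$, and $U_N\le C_R\Gamma_NG_E$ on $[-2R,2R]$ by \eqref{BW}.
Splitting the integral at $|t-x|=\sqrt y$ gives, for every $\eta>0$,
\begin{equation}\label{one}
\Pi_N(\eta)\le\varepsilon(\sqrt y)\,\Gamma_N+(1+y)\Pi_N(y_0).
\end{equation}

Second, $U_N(t)\le\log K_N(t+iy^2)$. By \eqref{CD},
\[
\log\bigl(K_N(\zeta)\im\zeta\bigr)=2\log|p_{N-1}(\zeta)|+\log(-\im r_N(\zeta)).
\]
In the half plane $\im\zeta>y^2$, the first term on the right equals the Poisson
integral of its boundary values. The second is at least the Poisson integral of its
boundary values, by Jensen's inequality. Evaluating at $\zeta=x+iy$ and using
\eqref{KLambda}, we obtain
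\begin{equation}\label{two}
y_0\Pi_N(y_0)\le\log\frac{K_N(x+iy)}y\le\Lambda_N(x+iy)+O(1),
\end{equation}
where $O(1)$ depends on $y$ but not on $N$.

Third, $\log K_N$ is subharmonic and of logarithmic growth, so
\[
\eta\Pi_N(\eta)\ge\log K_N(x+i\eta)-\log(L\Gamma_N).
\]
Fix $0<\delta<1$, and consider only those $N$ with $\sigma_N\ge\delta\Gamma_N$. Take
$\eta=\kappa/\sigma_N$. Proposition \ref{els}(b) gives
\[
\Pi_N(\eta)\ge\frac{\sigma_N}\kappa
\left(\log\frac{\sinh\kappa}\kappa+\log\frac\delta{2L\im m(x)}+o(1)\right).
\]
If $\kappa$ is fixed and large enough, this is at least $(1-\delta)\sigma_N$ for all
large $N$.

Combine this with \eqref{one} and \eqref{two}. Since $(1-y)/(1+y)\ge1-2y$, we find that
\[
\sigma_N-\frac{\Lambda_N(x+iy)}y
\le(\delta+2y)\sigma_N+\varepsilon(\sqrt y)\,\Gamma_N+O(1).
\]
For the remaining $N$, the left side is at most $\delta\Gamma_N$. Now
$\sigma_N\le2L\Gamma_N\im m(x)$, and hence $\tau_N-\sigma_N=o(\Gamma_N)$ by
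Proposition \ref{els}(a). Let $N\to\infty$, then $\delta\to0$, and then $y\to0$.
\end{proof}

The remaining step is a deterministic version of an argument of Kotani \cite{Ko}.

\begin{proof}[Proof of Theorem \ref{tails}]
Let $N_j$ be the least $N$ with $\Gamma_N\ge2^j$. The summands in the theorem are
nonnegative, and $\Gamma_{N_{j+1}}\le3\Gamma_{N_j}$. So it suffices to let $N$ run
through the $N_j$. By \eqref{meanH}, the series
$\sum_j2^{-j}H(w_{N_j}(x),w_{N_j}(i))$ converges for almost every $x\in\A$. Fix such
an $x$ at which Lemmas \ref{linear} and \ref{slope} also hold. Then for every
$z\in\C_+$,
\begin{equation}\label{endterm}
H\bigl(w_N(x),w_N(z)\bigr)=o(\Gamma_N)\qquad(N=N_j).
\end{equation}

Let $z=x+iy$, $v_n=\im w_n(z)$ and $V_n=\im w_n(x)$. For $0\le\eta\le y$ put
\[
h_n(\eta)=H\bigl(w_n(z)+i\eta,\,w_n(x)\bigr).
\]
The isometry $s_n(x;\cdot)$ sends $w_n(z)+iy$ to $w_{n-1}(z)$, and $w_n(x)$ to
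$w_{n-1}(x)$. Hence $h_n(y)=h_{n-1}(0)$. Also
\begin{equation}\label{hn}
(v_n+\eta)h_n(\eta)=\frac{\bigl(\re(w_n(z)-w_n(x))\bigr)^2+(v_n+\eta)^2+V_n^2}{2V_n},
\end{equation}
and so $h_n'=1/V_n-h_n/(v_n+\eta)$. Integrating and summing gives
\begin{equation}\label{kotani}
\sum_{n=1}^N\int_0^y\frac{h_n(\eta)}{v_n+\eta}\,d\eta=y\tau_N+h_N(0)-h_0(0).
\end{equation}

Take $y=1$. The expression \eqref{hn} increases with $\eta$, so the $n$th integral is
at least $h_n(0)/(v_n+1)$. By \eqref{harn}, and because $w_n(x+i)$ is within a bounded
distance of $w_n(i)$, this is at least $c\gamma_nH(w_n(x),w_n(i))$. Now \eqref{tight}
follows from \eqref{endterm}, Lemma \ref{linear} and Proposition \ref{els}(a).

For general $y$, write $\rho_n=\rho(w_n(z),w_n(x))$. The map
$w\mapsto(w-w_n(x))/(w-\overline{w_n(x)})$ has derivative of modulus at most $2/V_n$
in $\C_+$. Therefore
\[
\frac{h_n(\eta)-1}{v_n+\eta}=\frac{|w_n(z)+i\eta-w_n(x)|^2}{2V_n(v_n+\eta)^2}
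\ge\frac{\rho(w_n(z)+i\eta,w_n(x))^2}{2V_n}
\ge\frac{(\rho_n-2y/V_n)_+^2}{2V_n}.
\]
Subtracting $\Lambda_N(z)=\sum_n\int_0^yd\eta/(v_n+\eta)$ from \eqref{kotani}, we get
\begin{equation}\label{defect}
\sum_{n=1}^N\frac{(\rho_n-2y/V_n)_+^2}{V_n}
\le2\left(\tau_N-\frac{\Lambda_N(z)}y\right)+\frac{2h_N(0)}y .
\end{equation}

Fix $L>1$ and $\delta>0$. By \eqref{tight}, the indices $n\le N$ with
$H(w_n(x),w_n(i))>L$ have total weight at most $C\Gamma_N/L$. For the other indices,
Lemma \ref{mean} gives $\gamma_n/(CL)\le1/V_n\le CL$. Suppose that $y\le\delta/(2CL)$.
Then those of them with $\rho_n>2\delta$ have total weight at most $CL\delta^{-2}$
times the left side of \eqref{defect}. By Lemma \ref{slope} and \eqref{endterm},
\[
\limsup_{y\downarrow0}\;\limsup_{j\to\infty}
\frac1{\Gamma_{N_j}}\sum_{n\le N_j}\gamma_n\rho_n\le\frac CL+2\delta .
\]
As $L$ and $\delta$ are arbitrary, this proves \eqref{equi}.
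\end{proof}

\section{A law of large numbers for modified approximants}

For $\alpha,\beta\in\C_+$ define a vector in $l_2$ by
\[
\vv(\alpha,\beta)=\left(\frac{\varphi(\alpha)^k-\varphi(\beta)^k}{\sqrt k}\right)_{k\ge1}.
\]

\begin{theorem}\label{lln}
Fix $z_0\in\C_+$ and put $\alpha_n=w_n(z_0)$. Let $\beta_n\in\C_+$ satisfy
$d(\alpha_n,\beta_n)\le C\log(1+\Gamma_n)$, and let $|c_n|\le\gamma_n$. Then for almost
every real $x$,
\[
\left\|\sum_{n=1}^Nc_n\,\vv\bigl(S_n(x;\alpha_n),S_n(x;\beta_n)\bigr)\right\|
=O\bigl(\Gamma_N^{4/5}\bigr).
\]
\end{theorem}

The individual coordinates of these vectors need not be nearly orthogonal as functions
of $x$. In the first example of the introduction, coordinates with $n=j$ and $n=2j+1$
contain a common frequency. The inner product in $l_2$, however, is the logarithm of a
cross-ratio. It therefore ignores the initial part that two approximants share. This is
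the mechanism behind the Szeg\H o--Verblunsky sum rule, used here for all pairs of
indices.

\begin{proof}
Summing the logarithmic series gives
\begin{equation}\label{cross}
\begin{gathered}
\langle\vv(\alpha,\beta),\vv(\alpha',\beta')\rangle=\psi(\alpha)-\psi(\beta),\\
\psi(w)=\log(w-\overline{\beta'})-\log(w-\overline{\alpha'}),
\end{gathered}
\end{equation}
with principal logarithms. The right side is the continuous logarithm of the
cross-ratio of $\alpha,\beta,\overline{\alpha'},\overline{\beta'}$ that vanishes when
$\alpha=\beta$. So it does not change when one automorphism of $\C_+$ is applied to all
four arguments. In particular,
\begin{equation}\label{norm}
\|\vv(\alpha,\beta)\|^2=-\log\bigl(1-\rho(\alpha,\beta)^2\bigr)\le d(\alpha,\beta).
\end{equation}

Let $X_n(x)=\vv(S_n(x;\alpha_n),S_n(x;\beta_n))$ and $\ell=C\log(1+\Gamma_N)$. Then
$\|X_n(x)\|^2\le\ell$ for $n\le N$ and all real $x$. For $k<n\le N$, put
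$S_{k,n}=s_{k+1}\circ\cdots\circ s_n$ and
\[
\Phi(z)=\bigl\langle\vv\bigl(S_{k,n}(z;\alpha_n),S_{k,n}(z;\beta_n)\bigr),
\vv(\alpha_k,\beta_k)\bigr\rangle\qquad(\im z\ge0).
\]
By invariance, $\Phi(x)=\langle X_n(x),X_k(x)\rangle$ for real $x$. The function $\psi$
in \eqref{cross} is bounded and holomorphic in $\C_+$. So $\Phi$ is bounded and
holomorphic in $\C_+$, and continuous up to $\R$. Since $S_{k,n}(z_0;\alpha_n)=\alpha_k$,
Poisson's formula gives
\begin{equation}\label{corr}
\int\langle X_n,X_k\rangle\,d\Ca_{z_0}
=\langle\vv(\alpha_k,\beta^*),\vv(\alpha_k,\beta_k)\rangle,\qquad
\beta^*=S_{k,n}(z_0;\beta_n).
\end{equation}

Use disc coordinates centered at $\alpha_n$ and at $\alpha_k$. Then $S_{k,n}(z_0;\cdot)$
becomes a M\"obius map of the unit disc into itself fixing $0$. It has the form
$\zeta\mapsto\lambda\zeta/(1-\kappa\zeta)$ with $|\kappa|\le1$. By \eqref{contr} and
\eqref{harn},
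\[
|\lambda|=e^{\Lambda_k(z_0)-\Lambda_n(z_0)}\le e^{-c(\Gamma_n-\Gamma_k)} .
\]
Consequently
\[
\rho(\alpha_k,\beta^*)\le\frac{|\lambda|\,\rho(\alpha_n,\beta_n)}{1-\rho(\alpha_n,\beta_n)}
\le e^{\ell-c(\Gamma_n-\Gamma_k)} .
\]
If $\Gamma_n-\Gamma_k\ge C'\log(1+\Gamma_N)$ with $C'$ large, then \eqref{norm} shows
that \eqref{corr} is $O(\sqrt\ell\,\Gamma_N^{-2})$. For the other pairs, including
$k=n$, we use the bound $\ell$. The sum of $\gamma_n\gamma_k$ over those pairs is
$O(\Gamma_N\log(1+\Gamma_N))$. So $Y_N=\sum_{n\le N}c_nX_n$ satisfies
\[
\int\|Y_N\|^2\,d\Ca_{z_0}=O\bigl(\Gamma_N\log^2(1+\Gamma_N)\bigr).
\]

Let $N_j$ be the least $N$ with $\Gamma_N\ge j^4$. Then $\sum_jj^{-6}\|Y_{N_j}\|^2$ is
integrable, and so $\|Y_{N_j}(x)\|=o(j^3)$ for almost every $x$. For
$N_j\le N\le N_{j+1}$, the triangle inequality gives
$\|Y_N-Y_{N_j}\|=O(j^3\sqrt{\log(j+1)})$. The theorem follows.
\end{proof}

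\section{Distribution of the approximants}

We state three corollaries of Theorem \ref{main} and then give the proofs. Following
\cite{BM}, the {\it sequential closure} of a sequence is the set of limits of its
convergent subsequences.

\begin{corollary}\label{closure}
Let \eqref{J} be determinate and let $\omega_n\in\widehat\R$. For almost every
$x\in\A$, the sequential closure of $S_n(x;\omega_n)$ is all of $\widehat\R$.
\end{corollary}

Approximants at different points are asymptotically independent.

\begin{corollary}\label{indep}
Let $\{a_n\}$ be bounded. For almost every $(x_1,\dots,x_k)\in\A^k$, the vectors
$(f_n(x_1),\dots,f_n(x_k))$ have the limiting distribution
$\Ca_{m(x_1)}\times\dots\times\Ca_{m(x_k)}$.
\end{corollary}

It is proved in \cite{ELS} that, near almost every $x\in\A$, the zeros of $p_n$ are
asymptotically equally spaced, with spacing $1/(\mu'(x)K_n(x))$. This leaves open the
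position of the zeros relative to $x$.

\begin{corollary}\label{zeros}
Let $\{a_n\}$ be bounded. For almost every $x\in\A$, the phases
$\theta_n=\arg(q_n(x)+m(x)p_n(x))$ are uniformly distributed modulo $\pi$. If $x_n^+$
is the least zero of $p_n$ greater than $x$, then the numbers
$\mu'(x)K_n(x)(x_n^+-x)$ have as limiting distribution the uniform law on $[0,1]$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be a countable dense subset of $\C_+$. For $z_0\in Z$ put $\alpha_n=w_n(z_0)$.
Let $\beta_n$ be the point at distance $\log(1+\Gamma_n)$ from $\alpha_n$ on the
geodesic ray from $\alpha_n$ to $\omega_n$. Fix $x\in\A$ at which Theorem \ref{tails}
holds, and at which Theorem \ref{lln} holds for every $z_0\in Z$, for both $\{c_n\}$
and $\{\overline{c_n}\}$. This excludes only a null set.

Fix $k\ge1$ and $0<\delta<1/2$. We have
$\rho(w_n(x+iy),w_n(z_0))\le\rho(x+iy,z_0)$. So by \eqref{equi} we can choose $y$, and
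then $z_0\in Z$ close to $x+iy$, such that
\[
\sum_{n\le N}\gamma_n\,\rho(w_n(x),\alpha_n)\le\delta^2\Gamma_N
\]
for all large $N$. Call $n$ good if $\rho(w_n(x),\alpha_n)\le\delta$. The other indices
up to $N$ have total weight at most $\delta\Gamma_N$.

Put $A_n=S_n(x;\alpha_n)$ and $B_n=S_n(x;\beta_n)$. The isometry $S_n(x;\cdot)$ sends
$w_n(x)$ to $m(x)$. So for good $n$ we have $\rho(A_n,m(x))\le\delta$, and hence
\[
|\varphi(A_n)^k-\varphi(m(x))^k|\le2k\delta .
\]
The point $B_n$ lies on the ray from $A_n$ to $S_n(x;\omega_n)$, at a distance from
$A_n$ that tends to infinity. For good $n$ the points $A_n$ stay in a compact set.
Therefore $\varphi(B_n)-\varphi(S_n(x;\omega_n))\to0$ along the good indices.

The $k$th coordinate in Theorem \ref{lln} gives
$\sum_{n\le N}c_n(\varphi(B_n)^k-\varphi(A_n)^k)=o(\Gamma_N)$. Together these facts
yield
\[
\limsup_{N\to\infty}\frac1{\Gamma_N}\left|\sum_{n=1}^Nc_n
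\Bigl(\varphi(S_n(x;\omega_n))^k-\varphi(m(x))^k\Bigr)\right|\le(2k+4)\delta .
\]
Now $\delta$ is arbitrary, and $\int\varphi^k\,d\Ca_{m(x)}=\varphi(m(x))^k$. This proves
\eqref{law} for $g=\varphi^k$. Using $\overline{c_n}$ and conjugating proves it for
$g=\varphi^{-k}$. These functions and the constants span a dense subspace of
$C(\widehat\R)$, so \eqref{law} holds for all $g$.

If $\{a_n\}$ is bounded, then $\inf\gamma_n>0$ by \eqref{gammalow}. We may then take
$c_n=\inf_j\gamma_j$ and $\omega_n=0$. Since $\Gamma_N\le N$ and $\Ca_{m(x)}$ has no
atoms, \eqref{natural} follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{closure} and \ref{indep}]
For the first, take $c_n=\gamma_n$ and note that $\Ca_{m(x)}$ gives positive mass to
every open arc. For the second, use induction on $k$. Let $g_1,\dots,g_k$ be taken from
a countable dense subset of $C(\widehat\R)$. For fixed $x_1,\dots,x_{k-1}$, apply
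\eqref{law} at $x_k$ with $g=g_k$ and with $c_n$ a small constant multiple of
$\prod_{j<k}g_j(f_n(x_j))$. The induction hypothesis and Fubini's theorem finish the
proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zeros}]
We have
\[
e^{2i\theta_n}=\frac{f_n(x)-m(x)}{f_n(x)-\overline{m(x)}},
\]
and this M\"obius map carries $\Ca_{m(x)}$ to the uniform law on the circle. This
proves the first claim. For real $x'$, variation of constants gives
\[
p_n(x')=p_n(x)+(x'-x)\sum_{j<n}\bigl(q_n(x)p_j(x)-p_n(x)q_j(x)\bigr)p_j(x').
\]
Here $p_n(x)=\im u_n/\im m(x)$, and the bracket equals
$\im(\overline{u_n}u_j)/\im m(x)$. By Proposition \ref{els}(c),
\[
p_n(x+t/\sigma_n)=\frac{|u_n|}{\im m(x)}\bigl(\sin(\theta_n+t/2)+o(1)\bigr),
\]
uniformly for $0\le t\le2\pi$. Reduce $\theta_n$ to $[0,\pi)$. Along the indices with
$\delta\le\theta_n\le\pi-\delta$, we get $\sigma_n(x_n^+-x)=2(\pi-\theta_n)+o(1)$. The
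other indices have density $2\delta/\pi$, and $\sigma_n=2\pi\mu'(x)K_n(x)$.
\end{proof}

\subsection{Summing the divergent fraction}

Shmoylov's $r/\varphi$-algorithm assigns a complex value to a divergent real continued
fraction; see \cite{KS}, and \cite{Kz} for related work. The modulus is taken to be the
limiting geometric mean of the absolute values of the approximants. The argument is
$\pi$ times the proportion of negative approximants. For bounded $J$-fractions, this
rule gives the right answer almost everywhere on $\A$.

\begin{theorem}\label{sum}
Let $\{a_n\}$ be bounded. For almost every $x\in\A$, as $N\to\infty$,
\[
|f_1(x)\cdots f_N(x)|^{1/N}\to|m(x)|,\qquad
\frac\pi N\,\#\{n\le N:f_n(x)<0\}\to\arg m(x).
\]
\end{theorem}

\begin{proof}
The second limit is \eqref{natural} with $I=(-\infty,0)$. For the first we must control
very large and very small approximants. Discard the countably many zeros and poles of
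the $f_n$. For $0<\delta<1$, $\im w\ge0$ and $w\ne0$, put
\begin{align*}
L_\delta(w)&=\log|w+i\delta|-\log|\delta w+i|,\\
e_\delta(w)&=\log|1+i\delta/w|+\log|1-i\delta w| .
\end{align*}
Both terms of $e_\delta$ are nonnegative. Thus
$\bigl|L_\delta(w)-\log|w|\bigr|\le e_\delta(w)$. For $w\in\C_+$ we also have
$e_\delta(w)\le2\delta H(w,i)$. The function $L_\delta$ is harmonic in $\C_+$ and
continuous up to $\widehat\R$. By Theorem \ref{main}, the means of $L_\delta(f_n(x))$
tend to $L_\delta(m(x))$. It therefore suffices to prove that
\begin{equation}\label{ui}
\limsup_{N\to\infty}\frac1N\sum_{n=1}^Ne_\delta(f_n(x))\le C\delta,
\end{equation}
with $C$ independent of $\delta$.

Take $\alpha_n=w_n(i)$ and $\beta_n=in^{-3}$, and put $A_n=S_n(x;\alpha_n)$ and
$B_n=S_n(x;\beta_n)$. By Lemma \ref{mean},
\begin{equation}\label{compact}
c\le\im w_n(i)\le|w_n(i)|\le a_n^2 .
\end{equation}
So $H(\alpha_n,\beta_n)=O(n^3)$, and Theorem \ref{lln} applies with constant $c_n$.
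Since $H(A_n,m(x))=H(w_n(i),w_n(x))$, \eqref{tight} gives
\[
\sum_{n\le N}H(A_n,i)=O(N),\qquad\sum_{n\le N}H(B_n,i)=O(N^4).
\]
Put $\varepsilon=N^{-4}$. By \eqref{cross},
\begin{multline*}
(e_\delta-e_\varepsilon)(A_n)-(e_\delta-e_\varepsilon)(B_n)\\
=\re\bigl\langle\vv(A_n,B_n),\,\vv(i\varepsilon,i\delta)+\vv(i/\varepsilon,i/\delta)\bigr\rangle .
\end{multline*}
The second vector has norm $O(\sqrt{\log N})$ by \eqref{norm}. Summing over $n$ and
using Theorem \ref{lln},
\[
\sum_{n\le N}e_\delta(B_n)
\le\sum_{n\le N}e_\delta(A_n)+\sum_{n\le N}e_\varepsilon(B_n)+o(N)
\le C\delta N+o(N).
\]

It remains to replace $B_n$ by $f_n(x)$. By \eqref{Sn},
\[
\frac{B_n}{f_n}=\frac{1+\beta_nq_{n-1}/(a_nq_n)}{1+\beta_np_{n-1}/(a_np_n)} .
\]
For $n\ge2$, each of $q_{n-1}/(a_nq_n)$ and $p_{n-1}/(a_np_n)$ has the form
$\sum_j\lambda_j/(x-t_j)$, with $t_j$ real, $\lambda_j>0$ and $\sum\lambda_j=1$. By
Boole's identity, such a function exceeds $n^2$ in modulus on a set of measure $2/n^2$.
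The Borel--Cantelli lemma gives $B_n/f_n(x)\to1$ almost everywhere. Hence
$e_\delta(B_n)-e_\delta(f_n(x))\to0$, and \eqref{ui} follows.
\end{proof}

\subsection{Related work}

The closest earlier results fall into two groups. Those of the first group hold at a
fixed point but are perturbative. They include the Cauchy law of
\cite[section 3.1]{BM} and a theorem of Borovyk and Makarov \cite{BoM}. The latter says
that, for a short range perturbation of the free Schr\"odinger operator, the Ces\`aro
means of the finite volume spectral shift function converge pointwise. The indicator of
$f_n(x)<t$ is essentially the spectral shift function of a rank one perturbation of a
truncated Jacobi matrix. So \eqref{natural} is a result of the same kind for an
arbitrary background.

Those of the second group are general but average over $x$. The value distribution
theory of Pearson and Breimesser \cite{BP} shows that the indicator of
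$\{x:f_n(x)\in I\}$ converges weakly to $\Ca_{m(x)}(I)$; see also
\cite[Theorem 2.1]{Re}. Fulton, Pearson and Pruess \cite{FPP} deduced that the phases
of a Schr\"odinger equation are uniformly distributed in this weak sense. Aizenman and
Warzel \cite{AW} obtained Cauchy laws for Herglotz functions sampled at a random real
point. Weak convergence does not imply that Ces\`aro means converge almost everywhere,
and it says nothing about the sequence attached to one $x$. That sequence is the
subject of Theorem \ref{main}.

Under Szeg\H o's condition on the unit circle, Ces\`aro asymptotics for orthogonal
polynomials go back to M\'at\'e, Nevai and Totik \cite{MNT}. Bessonov and Nicolau
\cite{BN} recently made them uniform in Stolz angles. Theorem \ref{tails} serves a
similar purpose here, without a Szeg\H o condition.

\section{Complex perturbations}

In \cite{BM}, a complex $l_1$ perturbation of a constant elliptic fraction is shown to
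have its sequential closure on a circle. The constant fraction can now be replaced by
any bounded real $J$-fraction.

\begin{corollary}\label{complex}
Let $\{a_n\}$ and $\{b_n\}$ be bounded. Let $\{\varepsilon_n\}$ and $\{\delta_n\}$ be
complex $l_1$ sequences with $\varepsilon_n\ne-a_n^2$, and let $\tilde f_n$ be the
approximants of
\[
\frac1{b_1+\delta_1-x}\lm\frac{a_1^2+\varepsilon_1}{b_2+\delta_2-x}
\lm\frac{a_2^2+\varepsilon_2}{b_3+\delta_3-x}\lm\ld .
\]
For almost every $x\in\A$ there is a M\"obius map $h$ such that the chordal distance
from $\tilde f_n(x)$ to $h(f_n(x))$ tends to $0$. The sequential closure of
$\tilde f_n(x)$ is the circle $h(\widehat\R)$, and the limiting distribution is the
image of $\Ca_{m(x)}$ under $h$.
\end{corollary}

\begin{proof}
Put $\varepsilon_0=0$ and
\[
D_n=\frac1{a_{n-1}}\begin{pmatrix}0&a_{n-1}^2\\-1&b_n-x\end{pmatrix},\qquad
\tilde D_n=D_n+\frac1{a_{n-1}}\begin{pmatrix}0&\varepsilon_{n-1}\\0&\delta_n\end{pmatrix}.
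\]
The matrix $P_n=D_1\cdots D_n\in SL_2(\R)$ represents $S_n(x;\cdot)$. By
\eqref{compact}, the $a_n$ are bounded below and the $w_n(i)$ lie in a compact subset
of $\C_+$. In the Hilbert--Schmidt norm we therefore have
\[
\|P_n^{-1}\|^2=\|P_n\|^2=2H(S_n(x;i),i)\le CH(w_n(x),w_n(i)),
\]
and $\|P_{n-1}\|\le C\|P_n\|$. By \eqref{meanH}, the series
$\sum_n\|P_{n-1}(\tilde D_n-D_n)P_n^{-1}\|$ converges for almost every $x\in\A$. We now
argue as in \cite[section 2]{BM}. The product
\[
\tilde D_1\cdots\tilde D_NP_N^{-1}
=\prod_{n=1}^N\bigl(I+P_{n-1}(\tilde D_n-D_n)P_n^{-1}\bigr)
\]
converges absolutely and has invertible factors, so its limit is invertible. Thus
$\tilde f_N(x)=h_N(f_N(x))$, where the M\"obius maps $h_N$ converge uniformly on the
sphere to a M\"obius map $h$. Now apply Theorem \ref{main}.
\end{proof}

\section{Points where the density vanishes}

At almost every $x\notin\A$, the boundary value $m(x)$ exists and is real. The Cauchy
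law should then degenerate to a point mass. We prove this for logarithmic density. (On
the unit circle, the corresponding convergence in measure was studied by Khrushchev
\cite{Kh}.) In this section $\A$ may be a null set.

\begin{theorem}\label{singular}
Let $\{a_n\}$ and $\{b_n\}$ be bounded. For almost every real $x\notin\A$ and every
$\delta>0$, the set $\{n:|f_n(x)-m(x)|>\delta\}$ has logarithmic density $0$.
\end{theorem}

\begin{proof}
Let $z=x+iy\in\C_+$ and $n\ge2$. Both $f_n(z)$ and $m(z)$ lie in the image of the closed
upper half plane under $S_n(z;\cdot)$. By \eqref{CD}, this disc has diameter
$1/(yK_n(z))$. In the same way, $|1/f_n(z)-1/m(z)|\le1/(yK_n^*(z))$, where
$K_n^*=\sum_{j<n}|q_j|^2$. The second identity in \eqref{Sn} gives $K_nK_n^*\ge cn^2$.
Since $|\varphi(w)-\varphi(w')|\le2\min(|w-w'|,|1/w-1/w'|)$ in $\C_+$, we obtain
\begin{equation}\label{disc}
|\varphi(f_n(z))-\varphi(m(z))|\le\frac C{ny}.
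\end{equation}

Put $h_n=1+\varphi\circ f_n$. The poles of all the $f_n$ lie in one bounded interval,
and $|h_n|\le2\min(1,|f_n|)$. So the $h_n$ are bounded in the Hardy space $H^2(\C_+)$.
Write $h_n(z)=\int_0^\infty\hat h_n(\xi)e^{i\xi z}\,d\xi$. The function
$\varphi\circ f_n$ takes each value in the unit disc at most $n$ times. Hence
\[
\pi\int_0^\infty\xi|\hat h_n(\xi)|^2\,d\xi=\iint_{\C_+}|h_n'|^2\le\pi n .
\]
Fix a positive integer $\kappa$ and let $\Delta_n(x)=h_n(x)-h_n(x+i\kappa/n)$. For
$k\le n$, Plancherel's theorem and $1-e^{-t}\le\sqrt t$ give
\[
\left|\int_\R\Delta_n\overline{\Delta_k}\,dx\right|
\le2\pi\int_0^\infty\sqrt{\kappa\xi/n}\,|\hat h_k|\,|\hat h_n|\,d\xi
\le C\sqrt{\kappa k/n}.
\]
So $\sum_{n\le N}\Delta_n/n$ has squared $L^2$ norm $O(\log N)$. It follows that this
sum is $o(\log N)$ almost everywhere along $N=\lfloor e^{j^2}\rfloor$. Since
$|\Delta_n|\le2$, the same holds along all $N$. With \eqref{disc}, we get
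\[
\limsup_{N\to\infty}\left|\frac1{\log N}\sum_{n=1}^N\frac{\varphi(f_n(x))}n
-\varphi(m(x))\right|\le\frac C\kappa
\]
for almost every real $x$. Let $\kappa\to\infty$. When $m(x)$ is real, both
$\varphi(f_n(x))$ and $\varphi(m(x))$ have modulus $1$. The logarithmic means of
\[
|\varphi(f_n(x))-\varphi(m(x))|^2=2-2\re\bigl(\varphi(f_n(x))\overline{\varphi(m(x))}\bigr)
\]
then tend to $0$, which proves the theorem.
\end{proof}

\section{Conclusion}

For real $J$-fractions, the limiting density of the approximants can be computed almost
everywhere on $\A$ without any asymptotic formula. It depends only on the boundary
value of the limit function. Some questions remain. We have not been able to decide
whether Theorem \ref{singular} holds with natural density in place of logarithmic
density; the argument of section 2 needs $\im m(x)>0$. One may also ask for a version
of Theorem \ref{main} for matrix continued fractions, where $\Ca_{m(x)}$ should be
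replaced by a Poisson measure on Hermitian matrices. Finally, Corollary \ref{complex}
covers only those complex fractions that are close to real ones. Which other complex
fractions have approximants that follow a Cauchy law on a circle?

\end{document}
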